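# Grope cobordism of links in 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conant and Teichner proved that grope cobordism of class $c$ between knots in $S^3$ is generated by simple graph claspers of grope degree at least $c$. We extend this theorem to all links in all compact oriented 3-manifolds. We show that the set of links modulo grope cobordism of class $c$ is the same in every integral homology sphere. There the relation coincides with $Y_{c-1}$-equivalence and is detected by finite type invariants.

## 1. Introduction

Manifolds are compact, connected and oriented. Links are oriented and ordered, and $c\ge2$ throughout. *Grope cobordism of class $c$* is the equivalence relation on links generated by class $c$ grope cobordisms of one component in the exterior of the others.

A connected graph clasper with $t$ nodes and $u$ leaves has Vassiliev degree $v=(t+u)/2$ and *grope degree* $v+b_1=t+1$.

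### Previous results

The main theorem of Conant and Teichner [CT1, Theorem 3] says that two knots in $S^3$ are grope cobordant of class $c$ if and only if they are related by simple claspers of grope degree at least $c$. In [CT2] they show that degree exactly $c$ suffices, and they compute the quotient rationally. For knots in other manifolds, [CT1] translates gropes into tree claspers with arbitrary leaves, but does not reduce these to simple claspers.

Their proof ends by combining two facts:

- Grope cobordism of class $2k+1$ preserves Vassiliev invariants of knots of degree at most $k$ [C].
- These invariants determine the $C_{k+1}$-equivalence class of a knot [H].

The second fact is false for links [H, §7.2].

Habiro announced, without proof, a relation between uncapped gropes and general clasper surgery at the end of [H]. As noted in [CT1], it is incorrect as stated. Meilhan [Me2] compared $Y_k$- and $C_k$-equivalence of string links in low degree. Massuyeau [Mas] showed that finite type invariants of sufficiently high degree determine the $C_k$-class of a string link. In dimension four, Davis [D] proved that every link in a homology sphere is Whitney tower concordant, to any given height, to a link in $S^3$.

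### New results

Let $H\subset M$ be the union of the 0-handle and the 1-handles in a handle decomposition of $M$. Identify $H$ with the exterior of a family $\Lambda$ of vertical arcs in $B=D^2\times I$.

A connected graph clasper for a tangle $L\subset H$ is *standard* if it is simple for $L\cup\Lambda\subset B$ and has at least one leaf on $L$. Each of its leaves is thus a meridian of $L$ or a parallel of one of finitely many fixed curves. For $M=S^3$ we take $\Lambda=\emptyset$, so that standard means simple.

**Theorem A.** *Two links in any 3-manifold $M$ are grope cobordant of class $c$ if and only if they are related by isotopies and surgeries on standard claspers of grope degree at least $c$.*

The case of knots in $S^3$ is the theorem of [CT1]. Leaves on $\Lambda$ are needed in general, because grope cobordism can change homotopy classes.

For $L\subset S^3$, let $\iota_M L$ be the copy of $L$ in a ball of $M$.

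**Theorem B.** *Let $M$ be an integral homology sphere.*

1. *The map $\iota_M$ induces a bijection from links in $S^3$ to links in $M$, both taken modulo grope cobordism of class $c$.*
2. *Links $L,L'\subset M$ are grope cobordant of class $c$ if and only if the pairs $(M,L)$ and $(M,L')$ are $Y_{c-1}$-equivalent.*
3. *Every Vassiliev invariant of links in $S^3$, with values in any abelian group, extends canonically to a Vassiliev invariant of links in $M$ with the same degree and weight system.*

Part 1 fails whenever $H_1(M)\ne0$, since grope cobordism preserves homology classes. Part 2 is a corrected form of Habiro's announcement for homology spheres. It allows arbitrary leaves, and intermediate manifolds other than $M$.

**Theorem C.** *Let $M$ be an integral homology sphere.*

1. *Two knots in $M$ are grope cobordant of class $c$ if and only if they have the same invariants of $Y$-degree at most $c-2$ (defined in §7).*
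2. *If two links in $M$ are not grope cobordant of class $c$, then for some prime $p$ they are distinguished by an $\mathbb F_p$-valued Vassiliev invariant that is invariant under grope cobordism of class $c$.*

We do not bound the degree in part 2.

**Corollary D.** *For links in $S^3$ and $k\ge2$, grope cobordism of class $2k$ implies $C_{k+1}$-equivalence, while class $2k-1$ does not. Moreover, the following are equivalent for two links in $S^3$:*

- *they have the same Vassiliev invariants, with all coefficients;*
- *they are grope cobordant of every class;*
- *they are $C_k$-equivalent for every $k$.*

To my knowledge these results are new beyond the cases credited above. The main tool is that grope cobordism classes can be transported across clasper surgeries on the ambient manifold (§3).

## 2. Conventions and quoted facts

Tangles may have closed components. Isotopies and diffeomorphisms preserve orientation and fix the boundary.

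Claspers consist of nodes, edges and leaves, as in [CT1]. A *cap* of a leaf is an embedded spanning disc, compatible with the framing, whose interior misses the clasper. A leaf is *simple* if it has a cap meeting the tangle once. A clasper is *capped* if its leaves have disjoint caps, and *simple* if each of these caps meets the tangle once.

If some leaf of $C$ has a cap, surgery on $C$ does not change the ambient manifold. It replaces a tangle $\tau$ by a tangle $\tau_C$, changing it only near $C$ and that cap. If the cap misses $\tau$, then $\tau_C=\tau$. An edge may be exchanged for a Hopf-linked pair of leaves, so every connected graph clasper is equivalent to a tree with the same nodes.

We use three relations.

- A *$Y_k$-move* on a pair $(M,\tau)$ is surgery on any tree in $M\setminus\tau$ with at least $k$ nodes. These moves and diffeomorphisms generate *$Y_k$-equivalence*.
- A *$G_c$-move* is surgery on a tree with at least $c-1$ nodes and a distinguished simple leaf, the *root*. These moves and isotopy generate a relation $\sim_c$ on tangles in a fixed manifold.
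- *$C_k$-equivalence* is generated by isotopy and simple trees with $k-1$ nodes.

Each kind of move can be undone by moves of the same kind. $C_{k+1}$-equivalence implies $C_k$-equivalence, and $C_c$-equivalence implies $\sim_c$. A $Y_1$-move preserves linking numbers and the kernel of $H_1(\partial M)\to H_1(M)$.

We quote the following results.

**(Q1) Gropes and trees** [CT1, Theorem 4, §2.3, §3.2]. Grope cobordism of class $c$ is the relation $\sim_c$. More precisely:

- (a) Let $N$ be a regular neighbourhood of a tree $C$ with $k$ nodes. The meridian in $\partial N$ of any leaf bounds an embedded grope of class $k+1$ in $N_C$, with all stages of genus one. Its tips are joined by pushing annuli to parallels of the other leaves.
- (b) Band-summing a strand with the boundary of such a grope, lying in the complement of the tangle, is surgery on a tree with $k$ nodes rooted on that strand. This tree is capped if the pushing annuli extend to discs whose interiors are disjoint and miss the grope and the band.

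**(Q2) $Y$-calculus** [H; GGP; O, Appendix E; Me1, §2.3 and §3.3]. The following hold in any 3-manifold.

- (a) A crossing change between two different trees, with $a$ and $b$ nodes, is a $Y_{a+b}$-equivalence supported near the two trees and the crossing.
- (b) For a tree with $k$ nodes, band-summing an edge with a framed knot is a $Y_{k+1}$-equivalence.
- (c) Cut a leaf of a tree with $k$ nodes into two circles along a framed arc. Up to $Y_{k+1}$-equivalence, the tree can be replaced by disjoint copies of the two trees obtained by keeping one circle.
- (d) Suppose a tree has $k\ge2$ nodes, and a leaf of any framing bounds an embedded disc whose interior misses the tree. Then surgery on the tree is a $Y_{k+1}$-equivalence.

**(Q3) $C$-calculus.**

- (a) $C_k$-equivalent tangles differ by surgery on a disjoint union of simple trees with $k-1$ nodes and disjoint caps [H, Theorem 3.17].
- (b) A homotopy of the edges and nodes of such a union preserves the $C_{k+1}$-class of the result [H, Theorem 4.3].
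- (c) Surgery on a capped rooted tree is a sequence of surgeries on simple trees of the same shape, rooted on the same component [CT1, §4.2 and §4.5].

**(Q4) String links.** Let $SL(n)$ be the monoid of $n$-string links in $B$, and let $J_d$ denote the Vassiliev filtration.

- (a) $SL(n)/C_k$ is a finitely generated nilpotent group [H, Theorem 5.4].
- (b) $J_d$ is the sum of the products $J_{k_1,1}\cdots J_{k_l,1}$ with $k_i\ge1$ and $\sum k_i=d$. Here $J_{k,1}$ is spanned by differences of $C_k$-equivalent string links [H, Proposition 6.10].
- (c) Linking numbers classify string links up to $C_2$-equivalence [MN; Me3].

## 3. Transport

**Lemma 1.** *Let $C\subset M$ be a tree with at least $c-1$ nodes. If tangles $\tau,\tau'\subset M\setminus C$ are isotopic in $M$, then $\tau\sim_c\tau'$ in $M_C$.*

*Proof.* The edges and nodes of $C$ form a disc. Hence a regular neighbourhood $N$ of $C$ is a neighbourhood of a wedge of circles, with one circle for each leaf.

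A generic isotopy from $\tau$ to $\tau'$ misses the wedge point and crosses the circles finitely often. Take $N$ thin. Up to isotopy outside $N$, each crossing band-sums the tangle with the meridian of a leaf. By (Q1a), that meridian bounds a grope of class at least $c$ in $N_C$, disjoint from the tangle. By (Q1b), the crossing is a $G_c$-move in $M_C$. ∎

**Lemma 2.** *Let $C$ be a tree with at least $c-1$ nodes, one of whose leaves has a cap. Then $\tau_C\sim_c\tau$, however often the cap meets $\tau$.*

*Proof.* Isotope $\tau$ in $M$ to a tangle $\tau^\circ$ missing $C$ and the cap. Lemma 1 gives $\tau_C\sim_c\tau^\circ_C=\tau^\circ$. ∎

**Lemma 3.** *A sequence of $Y_{c-1}$-moves and diffeomorphisms from $M$ to $M'$ induces a map $\theta$ from $\sim_c$-classes of tangles in $M$ to those in $M'$. It has these properties:*

1. *If the sequence takes $(M,\tau)$ to $(M',\tau')$, then $\theta[\tau]=[\tau']$.*
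2. *$\theta[\iota_ML]=[\iota_{M'}L]$.*
3. *If $\lambda$ is a tangle in a collar of $\partial M=\partial M'$, then $\theta[\lambda]=[\lambda]$.*

*Proof.* For surgery on a single tree $C$, isotope the tangle off $C$ and regard it as lying in $M_C$. By Lemma 1, the resulting class does not depend on the isotopy.

Suppose $\tau'=\tau_D$ is a $G_c$-move. The union of $\tau$, $D$ and the root cap lies in a regular neighbourhood of a 1-complex, so it can be isotoped off $C$. The same move can then be made in $M_C$. Hence $\theta$ is well defined. For a sequence, compose these maps and the maps induced by the diffeomorphisms.

Property 1 holds by construction. Properties 2 and 3 hold because balls and collars are unique up to isotopy and can be chosen to miss $C$. ∎

**Proposition 4.** *Let $X$ be a handlebody. If $(X,\tau)$ and $(X,\tau')$ are $Y_{c-1}$-equivalent, then $\tau\sim_c\tau'$.*

*Proof.* Every tangle can be pushed off a spine of $X$, and hence into a collar. So $\theta$ is the identity by property 3. Now apply property 1. ∎

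## 4. Moves of very high class

The next lemma is a standard clasp-disc construction; compare [CT1, §4.3].

**Lemma 5.** *Let $C$ be a rooted tree for a tangle $\sigma$ in a ball. The non-root leaves bound immersed discs whose intersections and self-intersections are disjoint clasps. The discs meet $\sigma$ in finitely many points away from the clasps. Their interiors miss the edges, the nodes, the root and its cap.*

*Proof.* The edges, nodes, root and root cap form a disc, and the complement of its neighbourhood is simply connected. The other leaves can therefore be obtained from small trivial circles by isotopies and crossing changes with leaves or with $\sigma$. Start with small spanning discs.

Realize each crossing change by band-summing a leaf with a meridian of the strand to be crossed. Extend the leaf's disc by the band and the meridian disc. This creates one clasp or one intersection point with $\sigma$. It also creates ribbon intersections where the band pierces existing discs.

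For each ribbon intersection, push a finger of the band along a path in the pierced disc and across that disc's boundary. This replaces the ribbon intersection by two clasps. The path can avoid the other singularities, because disjoint arcs with at most one endpoint each on the boundary do not separate a disc. ∎

For knots, the next estimate is due to Conant [C].

**Lemma 6.** *If $\sigma\sim_{2d}\sigma'$ are tangles in a ball, then $\sigma-\sigma'\in J_d$.*

*Proof.* We may assume $\sigma'=\sigma_C$, where $C$ has at least $2d$ non-root leaves. Take discs as in Lemma 5. Call each of the following a *defect*:

- a clasp;
- an intersection point of a disc with $\sigma$;
- for each leaf, the discrepancy between its framing and that of its disc.

Each defect involves at most two leaves. It can be removed by a crossing change or by twisting a leaf. These operations can be made in disjoint balls, one for each defect.

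For a set $S$ of defects, let $C(S)$ be the tree in which only the defects in $S$ are retained. Put
$$\Delta(S)=\sum_{R\subset S}(-1)^{|S|-|R|}\,\sigma_{C(R)}.$$
Then $\sigma_C=\sum_S\Delta(S)$ and $\Delta(\emptyset)=\sigma$.

If $0<|S|<d$, some non-root leaf is involved in no defect of $S$. For every $R\subset S$, that leaf of $C(R)$ has a cap missing $\sigma$. Thus all the $\sigma_{C(R)}$ equal $\sigma$, and $\Delta(S)=0$.

The tangle $\sigma_{C(R)}$ is obtained by inserting a fixed pattern into a handlebody neighbourhood of $C(R)$ and its root cap. So these tangles agree outside the balls, and in each ball the two possibilities differ by crossing changes. Telescoping in each ball gives $\Delta(S)\in J_{|S|}$, which finishes the proof. ∎

The algebra in the next proof is due to Massuyeau [Mas].

**Lemma 7.** *For all $n$ and $c$ there is an $N$ such that $\sim_N$ implies $C_c$-equivalence for $n$-string links.*

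*Proof.* Let $G=SL(n)/C_c$, and let $\mathcal I\subset\mathbb ZG$ be the augmentation ideal. In (Q4b), every factor maps into $\mathcal I$, and a factor with $k_i\ge c$ maps to zero. Hence
$$J_{rc}\ \text{ maps into }\ \mathcal I^{\,r}\quad\text{for every } r. \tag{$*$}$$

The finitely generated nilpotent group $G$ is residually finite and has finite torsion subgroup. Its torsion-free quotient embeds in an integral unitriangular group. So $G$ embeds in the product of such a group with finitely many finite groups $P$ of prime power order.

The image of $\mathcal I$ is nilpotent in the matrix ring, and also in $\mathbb F_p[P]$ for each $p$-group $P$. Therefore $G\cap(1+\mathcal I^r)=\{1\}$ for some $r$. By Lemma 6 and $(*)$, we can take $N=2rc$. ∎

## 5. Proof of Theorem A

Let $X$ be the exterior of $\Lambda$ in $B$. In the next two lemmas, $\tau$ and $\tau'$ are string links in $X$.

**Lemma 8.** *If $\tau\cup\Lambda$ and $\tau'\cup\Lambda$ are $C_c$-equivalent in $B$, then $\tau$ and $\tau'$ are related by isotopies in $X$ and standard trees with $c-1$ nodes.*

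*Proof.* Realize the equivalence by a union $F$ of simple trees, as in (Q3a). Write $F=F_0\sqcup F_1$, where $F_1$ consists of the trees having a leaf on $\tau$. The trees of $F_1$ are standard. It remains to relate $\tau_1=\tau_{F_1}$ to $\tau'$.

The equivalence gives a diffeomorphism $B_{F_0}\to B$ preserving $\Lambda$. It restricts to
$$\varphi:(X_{F_0},\tau_1)\to(X,\tau').$$
On $\partial X$, the map $\varphi$ is a product of Dehn twists about the meridians of $\Lambda$. It preserves the kernel of $H_1(\partial X)\to H_1(X)$, since each tree has a node. This kernel contains a longitude of each arc of $\Lambda$, closed up along $\partial B$, whereas the meridians have infinite order in $H_1(X)$. So all twists are trivial, and we may assume that $\varphi$ is the identity on a thin collar.

Isotope $\tau_1$ in $X$ to a tangle $\lambda$ in that collar. As in Lemma 1, the isotopy crosses leaves of $F_0$ finitely often. Each crossing is a band sum, along a short band, with the boundary of a grope from (Q1a). The caps of the other leaves of the crossed tree extend its pushing annuli to discs as in (Q1b).

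Each crossing is therefore surgery on a capped tree with $c-1$ nodes, rooted on the moving tangle, with caps in $B_{F_0}$. Apply $\varphi$ and then (Q3c). We find that $\tau'=\varphi(\tau_1)$ is related by standard trees to $\varphi(\lambda)=\lambda$, which is isotopic to $\tau_1$ in $X$. ∎

The next lemma plays the role of the simplification procedure in [CT1, §4.3]. Proposition 4 lets us control its error terms by ordinary $Y$-calculus.

**Lemma 9.** *Let $C\subset X$ be a rooted tree for $\tau$ with $k\ge2$ nodes. Then $\tau_C\sim_{k+2}\tau'$ in $X$, for some $\tau'$ obtained from $\tau$ by standard claspers with $k$ nodes.*

*Proof.* Apply Lemma 5 to $\sigma=\tau\cup\Lambda$. Cut each disc along disjoint arcs into pieces, each containing at most one clasp arc or one point of $\sigma$, and not both. Include one piece containing neither, and assign the framing discrepancy to it. Every piece is embedded.

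Work in the exterior of $\sigma$, modulo $Y_{k+1}$-equivalence. By (Q2c), we may replace $C$ by a disjoint union of trees, one for each choice of one piece from every disc. Each of these trees has a root on $\tau$. By (Q2a), they can be isotoped independently of one another. By (Q2b), their edges can be moved off the chosen pieces.

Within a single tree, each non-root leaf is now of one of three kinds:

1. It is simple for $\sigma$.
2. It forms a Hopf pair with another leaf of the same tree.
3. It bounds an embedded disc whose interior misses $\sigma$ and the tree.

The third kind includes a piece containing a clasp whose partner was not chosen.

Isotope the trees so that each misses the discs of the others. By (Q2d), delete every tree having a leaf of the third kind. In the remaining trees, replace Hopf pairs by edges. The result is a disjoint union $F$ of standard claspers with $k$ nodes.

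The pairs $(X,\tau_C)$ and $(X,\tau_F)$ are $Y_{k+1}$-equivalent. Proposition 4 gives $\tau_C\sim_{k+2}\tau_F$. ∎

**Proof of Theorem A.** A standard clasper of grope degree at least $c$ has at least $c-1$ nodes. Cutting edges turns it into a tree rooted on $L$. This proves one implication.

For the other, consider a $G_c$-move from $L$ to $L_C$. By general position, isotope $L$, $C$ and the root cap into $H$. Join the components of $L$ to $\partial B$ by disjoint arcs in $H$ missing $C$ and the cap. Remove neighbourhoods of these arcs. After moving endpoints along the boundary, what remains of $(H,L)$ is a pair $(X,\tau)$, with $\tau$ a string link.

Let $n$ be the number of strands of $\tau\cup\Lambda$; it stays fixed from now on. Let $\approx$ be the relation on such string links $\tau$ generated by isotopy and standard claspers with at least $c-1$ nodes. Standard claspers for $\tau$ are standard for the corresponding link. So it suffices to show that surgery on a rooted tree with $k\ge c-1$ nodes preserves $\approx$.

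If $c=2$, the surgery preserves the linking numbers of $\tau\cup\Lambda$. Apply (Q4c) and Lemma 8.

If $c\ge3$, take $N$ from Lemma 7. For $k\ge N-1$, the claim follows from Lemmas 7 and 8. For smaller $k$, use descending induction. Lemma 9 expresses the surgery through standard claspers with $k$ nodes and rooted trees with at least $k+1$ nodes, and both preserve $\approx$. ∎

## 6. Proof of Theorem B

Let $W$ be a homology sphere with an open ball removed. Call a tangle in $W$ *local* if it lies in a collar of $\partial W$.

**Lemma 10.** *Every tangle $\tau\subset W$ satisfies $\tau\sim_c\lambda$ for some local $\lambda$.*

*Proof.* We first show that the homotopy class of any edge $e$ of an embedded graph $\Gamma\subset W$ can be changed arbitrarily by surgeries on trees with $c-1$ nodes rooted on $e$.

The group $\pi_1W$ is perfect, so it is generated by $c$-fold iterated commutators. A half-grope of class $c$ with genus one stages has a handlebody neighbourhood. The fundamental group of this handlebody is free on the tips, and the boundary of the grope is their iterated commutator. By general position, the handlebody can be embedded in $W\setminus\Gamma$ with the tips representing any prescribed elements of $\pi_1W$. Band-sum $e$ with the boundary of the grope, apply (Q1b), and repeat.

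If a tangle lies in a thin neighbourhood of $\Gamma$, these surgeries carry it along with $\Gamma$. By Lemma 2, they preserve its $\sim_c$-class.

We now prove, by induction on $j$, that $\tau$ is $\sim_c$-equivalent to a tangle that is $C_j$-equivalent to a local tangle $\lambda_j$.

For $j=1$, take $\Gamma=\tau$ and make every component homotopic into the collar, relative to its endpoints. Homotopic tangles are $C_1$-equivalent.

For the inductive step, (Q3a) gives $\tau\sim_c(\lambda_j)_F$, where $F$ is a union of simple trees with $j-1$ nodes. Isotope the caps and nodes of $F$ into the collar. Let $\Gamma$ be the union of $\lambda_j$ with the underlying graph of $F$. The tangle $(\lambda_j)_F$ lies in a thin neighbourhood of $\Gamma$.

Modify the edges of $F$ as above until each is homotopic into the collar relative to its ends. Call the result $F'$. Then $(\lambda_j)_{F'}\sim_c(\lambda_j)_F$. Homotope $F'$ to a union $F''$ of trees in the collar. By (Q3b), $(\lambda_j)_{F'}$ is $C_{j+1}$-equivalent to the local tangle $\lambda_{j+1}=(\lambda_j)_{F''}$.

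Taking $j=c$ proves the lemma. ∎

**Proof of part 1.** The map is well defined because isotopies and moves in $S^3$ can avoid a point. It is surjective by Lemma 10.

For injectivity, choose a framed link $Q\subset M$ on which surgery gives $S^3$. By Lemma 10, a sequence of $G_c$-moves takes $Q$ to a link $Q'$ in a ball. Each move is a tree surgery in the exterior of the link. Carrying the framing along, it is therefore a $Y_{c-1}$-move on the surgered manifold. Surgery on $Q'$ gives a connected sum $M\#M'$. Hence $M\#M'$ is $Y_{c-1}$-equivalent to $S^3$.

Suppose $\iota_ML\sim_c\iota_ML'$. The moves and isotopies can avoid a small ball, so $\iota_{M\#M'}L\sim_c\iota_{M\#M'}L'$. Transport this relation to $S^3$ by Lemma 3. We obtain $L\sim_cL'$.

**Proof of part 2.** Let $\rho(M,L)$ be the $\sim_c$-class in $S^3$ that corresponds to $L$ under part 1. By properties 1 and 2 of Lemma 3, $\rho$ is invariant under $Y_{c-1}$-equivalence of pairs. If $(M,L)$ and $(M,L')$ are $Y_{c-1}$-equivalent, they thus have the same $\rho$, so $L\sim_cL'$. Conversely, every $G_c$-move is a $Y_{c-1}$-move.

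**Proof of part 3.** Let $f$ have degree at most $d$, and take $c\ge2d+2$. By Lemma 6, $f$ factors through $\sim_c$. Define
$$f_M(L)=f(\rho(M,L)).$$
This does not depend on $c$, and $f_M(\iota_ML)=f(L)$.

Given a singular link in $M$, choose a ball containing all its double points. Apply Lemma 10 to the tangle outside that ball. This produces a singular link in $S^3$ with the same chord diagram. Each of its resolutions represents $\rho$ of the corresponding resolution in $M$. So $f_M$ and $f$ take the same value on these two singular links, which proves the assertion. ∎

## 7. Proof of Theorem C

### Knots

Consider pairs $P=(M,K)$, where $K$ is a knot in a homology sphere. For disjoint trees $F_1,\dots,F_l\subset M\setminus K$, put
$$[P;F_1,\dots,F_l]=\sum_{S\subset\{1,\dots,l\}}(-1)^{|S|}P_{F_S},\qquad F_S=\bigcup_{i\in S}F_i .$$
An invariant of pairs, with values in an abelian group, has *$Y$-degree at most $d$* if it vanishes on all such brackets of $d+1$ one-node trees.

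Put $k=c-1$. A tree with at least $k$ nodes splits into at least $k$ one-node trees, and surgery on any proper subfamily is trivial. So invariants of $Y$-degree at most $k-1$ are preserved by $\sim_c$.

For the converse, recall that knots in $S^3$ modulo $\sim_c$ form an abelian group [CT1]. It suffices to show that $\rho$, with values in this group, has $Y$-degree at most $k-1$. The invariant $\rho$ is additive under connected sum, since the two summands can be localized separately. We adapt the method of [H, §6].

*Claim.* If the trees $F_i$ have $s\ge k$ nodes in total, then $\rho[P;F_1,\dots,F_l]=0$.

If one tree has at least $k$ nodes, the terms cancel in pairs. This covers the cases $l=1$ and $s>l(k-1)$. We use induction on $l$ and, for fixed $l$, descending induction on $s$.

By [Mat; MN], $P=(S^3,U)_E$, where $U$ is the unknot and $E$ is a disjoint union of one-node trees. Such surgeries replace handlebodies by handlebodies, so we may assume that the $F_i$ lie in $S^3\setminus(U\cup E)$.

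Since $U$ is trivial, we can isotope $F_1$ in $S^3\setminus U$ into a small ball that meets $U$ in a trivial arc and misses all the other trees. Apply (Q2a) to each crossing that occurs.

- A crossing with $E$ changes the bracket by a signed sum of brackets $[P';T,F_2,\dots,F_l]$, where $T$ has more nodes than $F_1$.
- A crossing with $F_j$ changes it by a signed sum of brackets in which $F_1$ and $F_j$ are replaced by one tree. These have $l-1$ trees and at least $s$ nodes.

By induction, $\rho$ vanishes on all these corrections. At the end, surgery on $F_1$ is connected sum with a fixed pair. Since $\rho$ is additive and $l\ge2$, the alternating sum vanishes. This proves part 1.

### Links

We first treat $m$-component links in $S^3$. The group $G=SL(2m)/\!\sim_c$ is finitely generated and nilpotent by (Q4a).

Close a $2m$-string link by trivial tangles $\alpha$ above and $\beta$ below, each joining endpoint $2i-1$ to endpoint $2i$. Orient the $i$-th component by strand $2i-1$. Every link, and every singular link, arises in this way. To see this, choose two disjoint star-shaped trees, each joining a point to all the components, and use their neighbourhoods as the upper and lower balls.

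The group $G$ acts by stacking on $\sim_c$-classes of upper tangles and of lower tangles. Let $A$ and $A'$ be the stabilizers of $[\alpha]$ and $[\beta]$. The following is a version of the Markov theorems of [HL; HM].

*Claim.* The closures of $x,y\in G$ are $\sim_c$-equivalent if and only if $y\in AxA'$.

The "if" direction is immediate. For the converse, suppose first that $\sigma$ and $\sigma'$ close to the same link $L$. Each presentation gives an upper and a lower parametrized ball. These balls are neighbourhoods of star-shaped trees. So, after isotopies preserving $L$, the upper ball of $\sigma'$ misses the lower ball of $\sigma$.

These two balls present $L$ as the closure of a third string link $\sigma''$. Comparing the tangles outside each ball gives
$$\alpha\sigma=\alpha\sigma''\qquad\text{and}\qquad\sigma''\beta=\sigma'\beta.$$
Thus $[\sigma']\in A[\sigma]A'$. For a $G_c$-move on $L$, choose both balls to miss the clasper and its root cap. The move then leaves the element of $G$ unchanged. This proves the claim.

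Now suppose $y\notin AxA'$. A product of two subgroups of a polycyclic group is closed in the profinite topology [LW]. Since $AxA'=A(xA'x^{-1})x$, the element $y$ stays outside this double coset in some finite quotient of $G$. That quotient and all its subgroups are products of their Sylow subgroups. We may therefore take the quotient to be a $p$-group $P$.

Let $f:P\to\mathbb F_p$ be the characteristic function of the image of $AxA'$. By the claim, $f$ defines a $\sim_c$-invariant of links, and it distinguishes the closures of $x$ and $y$. The augmentation ideal of $\mathbb F_p[P]$ is nilpotent. By $(*)$, $f$ vanishes on $J_d$ for large $d$. Since every singular link is a closure, $f$ is a Vassiliev invariant of links.

For links in $M$, use $f\circ\rho$. It is a Vassiliev invariant by the argument for Theorem B(3). ∎

## 8. Proof of Corollary D

We use two further facts.

- Surgery on a simple connected graph clasper of Vassiliev degree $v$ is a $C_v$-equivalence, supported near the clasper and its caps [H, §8; see also MY, §3.1].
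- For $k\ge2$, the $C_{k+1}$-class of the unknot surgered on such a clasper of degree $k$ is determined additively by its Jacobi diagram on the circle, modulo AS, IHX and STU. It is nontrivial if that diagram is rationally nonzero [CT2, §2].

By Theorem A, the relation $\sim_{2k}$ in $S^3$ is generated by simple claspers with $t\ge2k-1$ nodes and $u\ge1$ leaves. Since $t+u$ is even, such a clasper has Vassiliev degree at least $k+1$ unless $t=2k-1$ and $u=1$.

Let $\Gamma$ be a clasper of this exceptional kind. Its surgery is realized by simple trees of degree $k$ in a handlebody meeting $L$ in one arc. By (Q3b), we may re-embed the handlebody in a small ball around that arc without changing the $C_{k+1}$-class. Thus $L_\Gamma$ is $C_{k+1}$-equivalent to $L\#U_{\Gamma'}$, where $\Gamma'$ is a clasper of the same shape.

Apply STU at the single leg of the diagram of $\Gamma'$. The two resulting diagrams are equal, because two points on an oriented circle have only one cyclic order. So the diagram is zero, and $L_\Gamma$ is $C_{k+1}$-equivalent to $L$.

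For sharpness, insert $k-1$ bubbles into a single chord. The resulting diagram has grope degree $2k-1$ and Vassiliev degree $k$. Its $\mathfrak{sl}_2$ weight is nonzero, since each bubble multiplies the weight by a nonzero constant. Surgery on it gives a knot that is grope cobordant to $U$ of class $2k-1$, but is not $C_{k+1}$-equivalent to $U$.

Finally, Lemma 6 and Theorem C(2) show that two links have the same Vassiliev invariants exactly when they are $\sim_c$-equivalent for all $c$. This is the same as $C_k$-equivalence for all $k$, because $C_c$-equivalence implies $\sim_c$ and $\sim_{2k}$ implies $C_{k+1}$-equivalence. ∎
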